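# One counter and one test: a short proof of the small-space quantum time hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Say gave two time hierarchies for sublogarithmic-space quantum Turing machines. He also separated polynomial-time quantum finite automata from probabilistic space $o(\log\log n)$. We derive all three theorems from one three-step algorithm on two qubits. The input is a binary counter, and a finite-state rule selects the entries that must carry a palindrome. The same string comparison checks both the counter and the palindrome. The proof is self-contained, including the lower bounds, and it extends the first hierarchy from the exponents $1/2^i$ to all real exponents in $(0,1]$.

## 1. The result

We use the models of [S25], which follow [W03]. A quantum Turing machine (QTM) has a read-only input between endmarkers $\rhd,\lhd$, a classical finite control, a finite quantum register, and a classical and a quantum work tape. Head positions are classical. Each step performs a quantum operation with algebraic Kraus matrices, and the classical control sees the outcome. A *2QCFA* is a QTM that uses no work tape. A probabilistic Turing machine (PTM) is a classical machine with fair coins.

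Time is expected time, space is worst-case space, and recognition is with error at most some $\varepsilon<1/2$. The class $\mathsf{BQTISP}(T,S)$ consists of the languages recognized by QTMs in time $T$ and space $S$. Logarithms are binary.

**Theorem.**

**(a)** For all reals $0<\alpha<\beta\le1$, some language is recognized by a 2QCFA in time $2^{O(n^\beta)}$, but by no QTM in time $2^{O(n^\alpha)}$ and space $o(\log n)$.

**(b)** For every integer $i\ge1$, some language is recognized by a 2QCFA in time $2^{O((\log n)^{i+1})}$, but by no QTM in time $2^{O((\log n)^i)}$ and space $o(\log\log n)$.

**(c)** Some language is recognized by a 2QCFA in polynomial time, but by no PTM in space $o(\log\log n)$, whatever its running time.

The 2QCFAs accept members with probability 1. Their error on nonmembers can be made smaller than any fixed positive constant.

Part (a) with $\beta=2^{-i}$, $\alpha=2^{-i-1}$ and part (b) give Say's two hierarchies:

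$$\mathsf{BQTISP}\big(2^{O(n^{1/2^{i+1}})},o(\log n)\big)\subsetneq\mathsf{BQTISP}\big(2^{O(n^{1/2^{i}})},o(\log n)\big)\qquad(i\ge0),$$

$$\mathsf{BQTISP}\big(2^{O((\log n)^i)},o(\log\log n)\big)\subsetneq\mathsf{BQTISP}\big(2^{O((\log n)^{i+1})},o(\log\log n)\big)\qquad(i\ge1).$$

Part (c) is his quantum advantage theorem. Our witness languages differ from his.

### Previous proofs

Ambainis and Watrous [AW02] recognize palindromes with a 2QCFA in exponential time. Remscrim [R21] showed that space $o(\log n)$ and time $2^{n^{1-\Omega(1)}}$ do not suffice. Say [S25] obtains the intermediate levels by padding palindromes. The main difficulty is that a finite automaton must verify the amount of padding.

Say uses iterated squaring for the first hierarchy. For the second he uses a nested system of delimiters followed by an exponentially long ruler. Each construction has its own verifier. The verifiers combine random walks, the palindrome automaton, and simulations on virtual tapes of Remscrim's automaton for $\{a^nb^n\}$ [R20], whose analysis rests on Diophantine approximation. The lower bounds are quoted from [R21] and [FK94].

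In later work on quantum advantage, Say [S26a] treats further padding functions. That construction keeps the ruler and both imported automata, adds certificates for multiplication, and alternates padding checks with rounds of the palindrome test. I know of no proof of the hierarchies that avoids this length-comparison machinery.

### What is new

Two observations replace that machinery.

1. **One test suffices.** Two strings can be compared with a detection probability bounded below in terms of the *shorter* string alone. The first wrong entry in an alleged list $1,2,3,\dots$ is therefore caught with probability $\Omega(n^{-4})$, however long that entry is.
2. **One padding suffices.** Once the counter is correct, a finite-state rule selects $n^{p/q+o(1)}$ or $\Theta((\log n)^i)$ of its cells. No further relation between lengths has to be verified.

We need no automaton for $\{a^nb^n\}$, no number theory, no random walk and no recursive padding. To my knowledge, the extension to all real exponents in (a) is also new.

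Several ingredients are borrowed. The counter is from [SHL65]. Say uses it in two-track languages recognized by deterministic machines with a work tape [S25, §5; S26b]. Encoding integers in amplitudes and subtracting them is a standard technique [YS10]. Yakaryılmaz [Y22] checks lexicographic lists with postselecting quantum automata. The reject-or-accept loop is from [AW02], and checking the padding inside it appears in [S26a]. Section 4 gives short proofs of known lower bounds, following the ideas of [R21] and [DS92, FK94].

## 2. The languages

The alphabet is $\{0,1\}^2\cup\{\#\}$. The symbols $\#$ split an input of length $n$ into $N$ *blocks*, possibly empty. Each block has two tracks, its *address* and its *data*.

Let $\operatorname{bin}(j)$ be the binary numeral of $j\ge1$, written least significant bit first, so that it ends in 1. An input is *valid* if block $j$ has address $\operatorname{bin}(j)$ for $j=1,\dots,N$.

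Fix one of the three rules below. The *payload* $w$ of an input is the concatenated data of the selected blocks. Put $m=|w|$.

| Rule | A block is selected if | On valid inputs |
|---|---|---|
| (A), for integers $0<p<q$ | its address is in $(\{0,1\}^p0^{q-p})^*1$ | $m=n^{p/q+o(1)}$ |
| (B), for an integer $i\ge1$ | its address has exactly $i$ ones | $m=\Theta((\log n)^{i+1})$ |
| (C) | it is the last block | $m=\Theta(\log n)$ |

The language of the rule is

$$L=\{\text{valid inputs whose payload is a palindrome}\}.$$

For example, rule (B) with $i=1$ selects blocks 1, 2 and 4 of the following input. The payload is $011110$, so the input is in $L$.

    address   1 # 01 # 11 # 001 # 101
    data      0 # 11 # 10 # 110 # 001

To check the last column of the table, let $\ell=|\operatorname{bin}(N)|$. A valid input contains every numeral shorter than $\ell$ and none longer than $\ell$. Also $2^{\ell-1}\le n\le(\ell+1)2^\ell$, so $\ell=(1+o(1))\log n$.

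- Rule (A) selects $2^{ps}$ numerals of length $qs+1$ for each $s\ge0$. Hence $m=\Theta(\ell\,2^{p\ell/q})$.
- Rule (B) selects $\binom{s-1}{i-1}$ numerals of length $s$ for each $s\ge1$. Hence $m=\Theta(\ell^{i+1})$.
- Rule (C) gives $m=\ell$.

## 3. The algorithm

We use two qubits with real amplitudes, and write their state space as $\mathbb R^2\oplus\mathbb R^2$.

Let $A$ be a real algebraic matrix of operator norm at most 1. Then $A$ and $\sqrt{I-A^{\mathsf T}A}$ are the algebraic Kraus matrices of a two-outcome measurement. We call this measurement *trying* $A$, and call its first outcome *success*. If we try $A_1,\dots,A_t$ in turn on a unit vector $\psi$, then all succeed with probability $\|A_t\cdots A_1\psi\|^2$.

Trying $I/\sqrt2$ flips a fair coin. The machine can also reset its register to any fixed algebraic unit vector.

### The test

Put

$$e=\begin{pmatrix}1\\0\end{pmatrix},\qquad G_b=\frac14\begin{pmatrix}1&0\\ b&2\end{pmatrix}\quad(b=0,1).$$

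For binary strings $u,v$, the procedure $\mathrm{Compare}(u,v)$ is as follows.

> Reset the register to $(e,e)/\sqrt2$. For each bit $b$ of $u$ in order, try $G_b\oplus I$. For each bit $b$ of $v$ in order, try $I\oplus G_b$. Finally, try the map $(\xi,\zeta)\mapsto(\xi-\zeta,0)/\sqrt2$. If every try succeeded, reject the input. Otherwise return.

All these maps have norm at most 1, since $G_b$ has Frobenius norm at most $\sqrt6/4$.

**Lemma 1.** If $u=v$, then $\mathrm{Compare}(u,v)$ never rejects. Otherwise it rejects with probability at least $16^{-k-1}$, where $k=\min(|u|,|v|)$.

*Proof.* Applying the matrices $G_b$ for the bits of $u$ takes $e$ to

$$h(u)=4^{-|u|}\Big(1,\ \sum_j 2^{|u|-j}u_j\Big).$$

So the rejection probability is $\|h(u)-h(v)\|^2/4$, which is zero if $u=v$.

If $|u|\ne|v|$, the first coordinates of $h(u)$ and $h(v)$ differ by at least $\frac34\cdot4^{-k}$. If $|u|=|v|$ and $u\neq v$, the two sums are distinct integers, so the second coordinates differ by at least $4^{-k}$. In both cases the probability is at least $\frac9{64}\cdot16^{-k}\ge16^{-k-1}$. ∎

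### The machine

For a binary string $a$, define $a^+$ by changing the initial run of 1s to 0s and the first 0 to 1. If $a$ has no 0, append the 1 instead. Then $\operatorname{bin}(j)^+=\operatorname{bin}(j+1)$. A finite control can produce the bits of $a^+$ while scanning $a$.

Let $z$ be the number of blocks whose address is in $0^*1$, that is, a power of two. Fix an integer $c\ge2$.

> Reject unless the first address is $1$. Then repeat the following *round* until halting.
>
> 1. For each pair of consecutive addresses $a,a'$, run $\mathrm{Compare}(a^+,a')$.
> 2. Run $\mathrm{Compare}(w,w^R)$, where $w^R$ is the reversed payload.
> 3. Accept with probability $\theta=2^{-c}\,16^{-(m+z+2)}$.

A finite control can tell whether a block is selected by scanning it and the symbol after it. Step 2 therefore amounts to reading the selected blocks from left to right, and then from right to left. In step 3 the machine flips four coins per payload cell, four per address in $0^*1$, and $c+8$ more. It accepts if all are heads.

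Each round scans each block a bounded number of times. Thus the machine is a 2QCFA, and a round takes $O(n)$ steps.

**Lemma 2.** The machine accepts members of $L$ with probability 1 and nonmembers with probability at most $2^{-c}$. Its expected time is $O(n^5\,16^m)$ on valid inputs and $O(n^5)$ on invalid inputs.

*Proof.* We may assume that the first address is $1$. Let $r$ be the probability that a round rejects. The rounds are independent, and each halts with probability $r+(1-r)\theta\ge\max(r,\theta)>0$. So the machine halts almost surely, in expected time $O(n/\max(r,\theta))$. If $r>0$, it accepts with probability at most $\theta/r$.

*Valid inputs.* Here $z\le\log n+1$, so $1/\theta=O(n^4\,16^m)$. This gives the time bound. Step 1 never rejects. If $w$ is a palindrome, then $r=0$ and the machine accepts. Otherwise Lemma 1 gives $r\ge16^{-m-1}\ge2^c\theta$.

*Invalid inputs.* Let $j\ge2$ be the index of the first wrong address, and put $k=|\operatorname{bin}(j)|$. Step 1 compares that address with $\operatorname{bin}(j-1)^+=\operatorname{bin}(j)$. By Lemma 1,

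$$r\ge16^{-k-1}.$$

Since $j\le n$, we have $k\le\log n+1$. Thus $1/r=O(n^4)$, which gives the time bound. The numbers $2^0,\dots,2^{k-2}$ are less than $j$, so they occur as addresses. Hence $k\le z+1$, and $r\ge16^{-z-2}\ge2^c\theta$. ∎

*Remark.* It matters that steps 1 and 2 share one loop. In [S25] the padding check is repeated a random number $K$ of times before the palindrome test starts. The chance that bad padding survives is there bounded by $\varepsilon^{\mathbb E K}$. The argument gives only $\mathbb E[\varepsilon^K]$, which is $\Omega(1/n)$ because $\Pr[K=1]=\Theta(1/n)$. Alternating the tests, as here and in [S26a], makes that estimate unnecessary.

## 4. The lower bounds

Fix the address track of a valid input of length $n$ with $m\ge2$, and put $k=\lfloor m/2\rfloor$. Cut the input just before the $k$-th payload cell from the right.

For $u,v\in\{0,1\}^k$, let $x_u$ be the left part with $u$ in its first $k$ payload cells. Let $y_v$ be the right part with $v^R$ in its payload cells. Set all other data bits to 0. The payload of $x_uy_v$ is $uv^R$ or $u0v^R$, so

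$$x_uy_v\in L\iff u=v.\tag{1}$$

Let $M$ recognize $L$ with error $\varepsilon<1/2$, using space at most $S\ge1$ on inputs of length $n$. Make $M$ reject if it tries to use more space. This changes nothing on these inputs.

The *memory* of $M$ is its whole configuration except the input and the input head position. For a QTM it is a quantum system of dimension $d=2^{O(S)}$, whose classical components are measured at each step. For a PTM it has $d=2^{O(S)}$ possible values. Constants in this section depend only on $M$ and $\varepsilon$.

**Lemma 3** (after [R21])**.** If $M$ is a QTM with expected time at most $T$ on inputs of length $n$, then $k\le2^{O(S)}\log(2T)$.

*Proof.* On input $xy$, start $M$ just left of the cut, in a new state that walks to $\rhd$ and then begins the computation. We do not count the steps of this walk. The initial memory state $\rho$ is independent of $x$ and $y$.

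Let $\Phi_x$ take a memory state, with the head just left of the cut, to the memory state when $M$ next crosses the cut or halts. Halted states are left unchanged, and runs that never cross or halt contribute zero. This map is a sum, over the possible stopping times, of completely positive maps. It is linear and positive, does not increase trace, and depends only on $x$. Define $\Psi_y$ in the same way for the right side.

Regard these maps as operators on the $d^2$-dimensional real space of Hermitian matrices with the trace norm. Splitting a Hermitian matrix into its positive and negative parts shows that each map has operator norm at most 1.

Let $\Pi$ project onto the accepting memory states. The probability of accepting within $t$ round trips across the cut is

$$P_t(x,y)=\operatorname{tr}\big(\Pi\,(\Psi_y\Phi_x)^t(\rho)\big).$$

This includes every run that accepts within $t$ steps. By Markov's inequality, it falls short of the acceptance probability by at most $T/t$.

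Put $\gamma=1-2\varepsilon$ and $t=\lceil2T/\gamma\rceil$. For $u\ne v$ we obtain

$$\gamma/2\ \le\ P_t(x_u,y_u)-P_t(x_v,y_u)\ \le\ t\,\|\Phi_{x_u}-\Phi_{x_v}\|.$$

The first inequality follows from (1). The second follows by replacing the $t$ factors $\Phi_{x_u}$ by $\Phi_{x_v}$ one at a time.

So the $2^k$ maps $\Phi_{x_u}$ lie in the unit ball of a real normed space of dimension $d^4$, at pairwise distance at least $\delta=\gamma/(2t)$. The open balls of radius $\delta/2$ around them are disjoint and lie in the ball of radius $1+\delta/2$. Comparing volumes gives

$$2^k\le(1+4t/\gamma)^{d^4}.$$

Taking logarithms proves the lemma. ∎

The next lemma is needed only for part (c).

**Lemma 4** (after [DS92, FK94])**.** If $M$ is a PTM, then $k\le2^{O(S)}\log\lambda$, where $\lambda=|y_v|+1$ is the number of tape cells right of the cut.

*Proof.* Summarize the run on $xy$ by a Markov chain with $2d+3$ states. These are *start*, the absorbing states *accept* and *reject*, and the $2d$ pairs (direction, memory) that describe a crossing of the cut. One transition runs $M$ until it crosses, accepts, or reaches a configuration from which it can do neither. The last event counts as *reject*. There are finitely many configurations, so one of these events occurs almost surely.

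The $d$ rows of the transition matrix that belong to rightward crossings depend only on $y$. The other rows depend only on $x$. Every nonzero entry in a $y$-row is at least $2^{-d\lambda}$, because a shortest run with that outcome repeats none of the $d\lambda$ configurations on the right side.

Call two chains *$\eta$-close* if they have the same zero entries and the logarithms of their corresponding nonzero entries differ by at most $\eta$. We claim that their acceptance probabilities are then within a factor $2^{9^d\eta}$.

To see this, eliminate the crossing states one at a time, without subtraction as in [GTH85]. If the state $s$ is absorbing, merge it with *reject*. This case occurs in both chains or in neither. Otherwise delete $s$ and replace each remaining entry $\pi_{ab}$ by

$$\pi_{ab}+\frac{\pi_{as}\,\pi_{sb}}{\sum_{j\ne s}\pi_{sj}}.$$

Each elimination preserves the acceptance probability and turns $\eta$-close chains into $3\eta$-close chains. After $2d$ eliminations, the acceptance probability is the entry from *start* to *accept*. This proves the claim.

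Choose $\eta_0>0$ with $2^{\eta_0}\varepsilon<1-\varepsilon$, and put $\eta=9^{-d}\eta_0$. By (1) and the claim, the chains for $x_uy_u$ and $x_uy_v$ are not $\eta$-close when $u\ne v$. Their $x$-rows are equal.

For each entry $\pi$ of the $y$-rows, record either that it is zero or the integer $\lfloor\log(1/\pi)/\eta\rfloor$. The $2^k$ strings $y_v$ must have distinct records. Therefore

$$2^k\le(2+d\lambda/\eta)^{d(2d+3)},$$

so $k=O(d^2(d+\log\lambda))\le2^{O(S)}\log\lambda$. ∎

## 5. Proof of the theorem

In each part, Lemma 2 and the table in Section 2 give the required 2QCFA and its error bound. For the lower bounds, let $n\to\infty$ through the lengths of valid inputs, and recall that $k=\lfloor m/2\rfloor$.

**(a)** Use rule (A) with $\alpha<p/q<\beta$. Then $m=n^{p/q+o(1)}$, so the 2QCFA runs in time $2^{O(n^\beta)}$. A QTM with space $o(\log n)$ and time $2^{O(n^\alpha)}$ would give $k\le n^{\alpha+o(1)}$ by Lemma 3. This contradicts $\alpha<p/q$.

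**(b)** Use rule (B). Then $m=\Theta((\log n)^{i+1})$, so the 2QCFA runs in time $2^{O((\log n)^{i+1})}$. A QTM with space $o(\log\log n)$ and time $2^{O((\log n)^i)}$ would give $k\le(\log n)^{i+o(1)}$ by Lemma 3, a contradiction.

**(c)** Use rule (C). Then $m=\Theta(\log n)$, so the 2QCFA runs in polynomial time. Here $\lambda=k+1=O(\log n)$. A PTM with space $o(\log\log n)$ would give $k\le(\log n)^{o(1)}$ by Lemma 4, a contradiction. ∎
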